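\documentclass[twoside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks,allcolors=purple]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cp}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\bR}{\mathbf R}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Pressure Generated by a Resonating Micro-Bubble.\\ Pointwise Analysis for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
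\maketitle

\begin{abstract}
We consider an acoustic pulse scattered by a bubble of size $\delta$, located at $z$, whose mass density and bulk modulus are of order $\delta^2$. We prove that the scattered pressure is the capacitary potential of the bubble, modulated by a damped Minnaert oscillator, up to an error $O(\delta^2/(\delta+|x-z|))$. The estimate holds at every point $x$, including the interior of the bubble, and its constant does not depend on time. The bubble is any Lipschitz domain, with no non-trapping condition, and the pulse is any causal function in $L^1\cap H^s$ with $s>3/2$. If $s>N+3/2$, the expansion continues with an error $O(\delta^{N+2}/(\delta+|x-z|))$. For each $N$, neither this order nor the threshold on $s$ can be improved. As a consequence, the Minnaert mode governs the field during a time of order $\delta^{-1}\log(1/\delta)$, which is longer than its lifetime. For a spherical bubble and pulses of finite smoothness this order is exact, because the first radial overtone decays at two thirds of the Minnaert rate.
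\end{abstract}

\section{Motivation and Results}

A gas bubble in a liquid responds to ultrasound much more strongly than its size suggests, and it keeps ringing long after the pulse has passed. Therapies based on cavitation use this response to concentrate pressure at a chosen place. To control them, one needs the value of the pressure on and near the bubble during the whole ringing. At moderate amplitudes the pressure $u$ obeys the linear model, see \cite{CMPT,MS},
\begin{equation}\label{model}
k^{-1}u_{tt}-\operatorname{div}\rho^{-1}\nabla u=f\quad\text{in }\R^3\times\R,\qquad u=0\quad\text{for }t<0.
\end{equation}
The equation is understood weakly, so it includes the transmission conditions. The bubble is $\Omega=z+\delta B$, where $B\subset\R^3$ is a bounded, connected, open set with Lipschitz boundary. The mass density $\rho$ and the bulk modulus $k$ are
\begin{equation}\label{scales}
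(\rho,k)=(\rho_m,k_m)\ \text{ outside }\Omega,\qquad (\rho,k)=(\overline\rho_c\,\delta^2,\overline k_c\,\delta^2)\ \text{ in }\Omega,
\end{equation}
with four fixed positive constants. We set $c_0=\sqrt{k_m/\rho_m}$. The incident field $u^i$ is the solution of \eqref{model} without the bubble, and $u^s=u-u^i$. Except in Theorem \ref{t4}, $f$ is a point source at a fixed $x_0\neq z$, so that
\begin{equation}\label{inc}
u^i(x,t)=\frac{\lambda(t-c_0^{-1}|x-x_0|)}{|x-x_0|}.
\end{equation}
The pulse $\lambda$ is real and causal, that is, it vanishes for $t<0$. We put $d=|x_0-z|$ and $|\lambda|_s=\|\lambda\|_{H^s(\R)}+\|\lambda\|_{L^1(\R)}$.

\medskip\noindent
Let $U$ be the capacitary potential of $B$: it equals $1$ on $\overline B$, is harmonic elsewhere and vanishes at infinity. The capacity, the Minnaert frequency and the damping constant are
\[
\cp=\int_{\R^3}|\nabla U|^2,\qquad \omega_M=\sqrt{\frac{\cp\,\overline k_c}{|B|\,\rho_m}},\qquad \gamma=\frac{\cp\,\omega_M^2}{8\pi c_0}.
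\]
We use the notation
\[
y=\frac{x-z}{\delta},\qquad t_x=t-\frac{|x-z|}{c_0},\qquad h(t)=u^i(z,t),\qquad
p(t)=\omega_M\int_0^t e^{-\gamma\delta(t-r)}\sin\big(\omega_M(t-r)\big)h(r)\,dr .
\]
Our main result is the following.

\begin{theorem}\label{t1}
Let $s>3/2$. There are $C,\delta_0>0$, depending only on $s$, $B$, $d$ and the constants in \eqref{scales}, such that for $\delta<\delta_0$ and every causal $\lambda\in H^s(\R)\cap L^1(\R)$,
\begin{equation}\label{main}
\Big|u^s(x,t)-U(y)\big(p(t_x)-h(t_x)\big)\Big|\le C\,\frac{\delta^2}{\delta+|x-z|}\,|\lambda|_s
\qquad\text{for all }x\in\R^3,\ t\ge0 .
\end{equation}
\end{theorem}

\noindent
This is the first term of a complete expansion. Let $Y$ be the space of continuous functions on $\R^3$ with finite norm $\|v\|_Y=\sup_y(1+|y|)|v(y)|$.

\begin{theorem}\label{t2}
For small $\delta$ there are a complex number $\omega_\delta$, a function $\Psi\in Y$ and real functions $A_0,A_1,\ldots\in Y$, all depending on $\delta$ but not on $\lambda$, such that
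\begin{equation}\label{coef}
\omega_\delta=\omega_M-i\gamma\delta+O(\delta^2),\qquad \|\Psi-i\omega_MU\|_Y+\|A_0+U\|_Y\le C\delta,\qquad \|A_j\|_Y\le C_j,
\end{equation}
and the following holds. Let $N\ge0$ be an integer and $s>N+3/2$. Define $\mathcal E_N$ by
\begin{equation}\label{exp}
u^s(x,t)=\Re\Big[\Psi(y)\int_0^{t_x}e^{-i\omega_\delta(t_x-r)}h(r)\,dr\Big]+\sum_{j=0}^N\delta^jA_j(y)\,h^{(j)}(t_x)+\mathcal E_N(x,t).
\end{equation}
Then, with $C$ and $\delta_0$ as in Theorem \ref{t1} but depending also on $N$, we have for $\delta<\delta_0$
\begin{equation}\label{rem}
|\mathcal E_N(x,t)|\le C\,\frac{\delta^{N+2}}{\delta+|x-z|}\,|\lambda|_s\qquad\text{for all }x\in\R^3,\ t\ge0 .
\end{equation}
\end{theorem}

\noindent
The spherical bubble shows that these statements are sharp. Our Fourier convention is $\widehat\lambda(\omega)=\int e^{i\omega t}\lambda(t)\,dt$.

\begin{theorem}\label{t3}
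Let $B$ be the unit ball.
\begin{enumerate}
\item[(a)] Let $\lambda\in C_c^\infty(0,\infty)$ and $N\ge0$. Uniformly in $r\ge1$ and $t\ge0$, the mean of $\mathcal E_N$ over the sphere $|x-z|=r\delta$ equals
\[
-\frac{(2\delta/c_0)^{N+1}}{(N+2)!\;r}\,h^{(N+1)}(t_x)+O\Big(\frac{\delta^{N+2}}{r}\Big).
\]
The powers of $\delta$ in \eqref{main} and \eqref{rem} cannot be raised. Moreover, \eqref{main} fails for $s=3/2$, and \eqref{rem} fails for $s=N+3/2$.
\item[(b)] Let $\zeta_0$ be the first positive root of $\tan\zeta=\zeta$. For small $\delta$ there is $\omega_1\in\mathbb C$ with
\[
\Re\omega_1=\frac{\zeta_0}{\delta}\sqrt{\overline k_c/\overline\rho_c}+O(\delta),\qquad \Im\omega_1=-\tfrac23\gamma\delta+O(\delta^3),
\]
and there is $c>0$ independent of $\delta$, such that for every $\lambda\in H^s(\R)$, $s>3/2$, supported in $[0,T_0]$,
\begin{equation}\label{lower}
\sup_{\Omega\times[t,\,t+\delta/c_0]}|u|\ \ge\ c\,\delta\,|\widehat\lambda(\omega_1)|\,e^{t\Im\omega_1}\qquad\text{for all }t>T_0+d/c_0 .
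\end{equation}
\end{enumerate}
\end{theorem}

\noindent
Finally, we allow distributed sources, whose support may contain the bubble.

\begin{theorem}\label{t4}
Let $\alpha>3/2$, and let $f$ be causal with
$\|f\|_*:=\sum_{j=0}^3\int_\R\|(1+|x|)^\alpha\partial_t^jf(\cdot,t)\|_{L^2(\R^3)}\,dt<\infty$.
Then, for $\delta<\delta_0$, with $C$ and $\delta_0$ independent of $f$,
\[
\Big|u^s(x,t)-U(y)\big(p(t_x)-h(t_x)\big)\Big|\le C\,\frac{\delta^{3/2}}{\delta+|x-z|}\,\|f\|_*\qquad\text{for all }x\in\R^3,\ t\ge0 .
\]
\end{theorem}

\noindent
We now discuss these results and their relation to earlier work.

\begin{enumerate}
\item \emph{The pressure near and inside the bubble.} Mukherjee and Sini \cite{MS} state an expansion with error $O(\delta^{2-q})$ at distance $\delta^q$ from the bubble, $0\le q\le 1$. They work on a fixed time interval, with $B$ of class $C^2$ and $\lambda\in C^9$, and they conjecture that the expansion extends to the interior. Theorem \ref{t1} gives this error for all times and covers the interior, where it says that $u(x,t)=p(t)+O(\delta)$. To compare the formulas, let $\mu$ be the equilibrium probability measure of $\Omega$. For $h\in H^2\cap L^1$, two integrations by parts turn our leading term, up to the error in \eqref{main}, into
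\begin{equation}\label{ibp}
-\frac{\omega_M\rho_m|B|}{4\pi\overline k_c}\,\delta\int_{\partial\Omega}\frac{d\mu(x')}{|x-x'|}\int_0^{t_x}e^{-\gamma\delta(t_x-r)}\sin\big(\omega_M(t_x-r)\big)h''(r)\,dr .
\end{equation}
Apart from the damping, the formula printed in \cite{MS} differs from \eqref{ibp} in three ways. It has the opposite sign, it uses normalized surface measure in place of $\mu$ (also in the definition of $\omega_M$), and its $\omega_M^2$ lacks a factor $4\pi$. Our constants agree with \cite{AFGLZ,LS1}.

\item \emph{Large times.} The closest results are due to Li and Sini. In \cite{LS1} they found the damped point-scatterer term. They proved an error $O(\delta^{3/2})$ in the weighted space $L^2_{-\alpha}(\R^3)$ for $t\le T/\delta$, for $C^2$ bubbles and sources with sixteen time derivatives. Their hypotheses imply $\|f\|_*<\infty$, and $U(y)-\cp/(4\pi|y|)$ is $O(\delta^{3/2})$ in $L^2(dx)$. So Theorem \ref{t4} implies their estimate and extends it to all $t\ge 0$. In \cite{LS2} they constructed the Fabry--P\'erot resonances of $C^{1,1}$ bubbles, of which $\omega_1$ is one. There they also reached times that are negative powers of $\delta$, for compactly supported sources, with a power depending on the smoothness of the source. Our estimates have no upper limit on time, are pointwise, and hold for Lipschitz shapes. For point sources they hold to all orders at the sharp Sobolev regularity. Related time-domain results are in \cite{MS2} for several bubbles, in \cite{MP} for a contrast in the bulk modulus alone, and in \cite{KS}, uniformly in time, for a small star-shaped obstacle. For the time-harmonic problem see \cite{AFGLZ,FA1,MPS,LS3}.

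\item \emph{How long the Minnaert mode dominates.} It is asked in \cite{LS1} what happens for $t\delta\gg1$, and whether high resonances then matter. If $\lambda$ is supported in $[0,T_0]$ and $t_x>T_0+d/c_0$, then \eqref{exp} reduces to
\[
u^s(x,t)=\Re\big[\Psi(y)\,\widehat h(\omega_\delta)\,e^{-i\omega_\delta t_x}\big]+O\big(\delta^{N+1}/(1+|y|)\big).
\]
If $\widehat\lambda(\omega_M)\ne0$, the amplitude of this mode dominates the remainder as long as $\gamma\delta t_x\le(N+1-\epsilon)\log(1/\delta)$, for any fixed $\epsilon>0$. This holds for every Lipschitz shape. Now take the ball and $\lambda=t_+^m\theta(t)$, with an integer $m\ge2$, $\theta\in C_c^\infty(\R)$ and $\theta(0)\neq0$. Then $N=m-2$ is admissible, and $|\widehat\lambda(\omega_1)|$ is of exact order $\delta^{m+1}$. By \eqref{lower}, the pressure in the bubble is much larger than the Minnaert mode once $\gamma\delta t\ge(3m+6+\epsilon)\log(1/\delta)$. So $\delta^{-1}\log(1/\delta)$ is the exact order of the duration. We do not determine the constant in front of it.

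\item \emph{Resonant driving.} Let $\lambda$ be $\sin(\omega_Mt)$ on $[0,T/\delta]$, switched on and off smoothly in unit time. Then $|\lambda|_2=O(1/\delta)$. With $t_1=t-d/c_0\in[0,T/\delta]$, Theorem \ref{t1} gives
\[
u(x,t)=-\frac{4\pi c_0}{\cp\,\omega_M\,d}\;\frac{1-e^{-\gamma\delta t_1}}{\delta}\,\cos(\omega_Mt_1)+O(1)\qquad\text{for }x\in\Omega .
\]
This describes the growth of the pressure in the bubble and its saturation at order $1/\delta$.
\end{enumerate}

\noindent
The proof separates wavelengths longer and shorter than the bubble. For long wavelengths we use the variational reduction to a scalar equation of Feppon and Ammari \cite{FA2}, which is also used in \cite{LS2}. We supplement it with $L^\infty$ bounds that are uniform in the contrast. For short wavelengths we use no information on resonances. Instead, we expand the incident wave in partial waves. Those of low angular momentum form a free wave of small total energy, and this energy is conserved whatever the bubble traps. The others hardly reach the bubble. This splitting is borrowed from the Froissart--Martin bound on scattering cross sections \cite{Fr,Ma}.

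\medskip\noindent
Section \ref{s2} derives the theorems from three propositions. These are proved in Section \ref{s3}, and two technical lemmas are left to Section \ref{s4}. We write $X\lesssim X'$ when $X\le CX'$ with $C$ independent of $\delta$, of time, of the source and of the dyadic parameter $K$ below. Throughout, $\delta$ is sufficiently small.

\section{Proofs of the Theorems}\label{s2}

\subsection{Function Spaces and Scaling}

We choose the origin and the unit of time so that $z=0$ and $c_0=1$. We work in the variables $y=x/\delta$ and $\tau=t/\delta$, and keep the names $u,u^i,u^s$. The frequency dual to $\tau$ is $\kappa=\delta\omega$. Put
\[
\eta=\frac{\overline\rho_c}{\rho_m}\,\delta^2\le1,\qquad n=\frac{\overline\rho_c}{\overline k_c},\qquad
(a,b)=\Big(\frac1\eta,\frac n\eta\Big)\ \text{ in }B,\qquad (a,b)=(1,1)\ \text{ outside }B .
\]
Then $\delta^2\omega_M^2=\eta\,\cp/(n|B|)$. With $P=b\,\partial_\tau^2-\operatorname{div}a\nabla$ and $\Box=\partial_\tau^2-\Delta$, the model becomes $Pu=\Box u^i=\rho_m\delta^2f$. We set
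\[
\|v\|_b^2=\int_{\R^3}b|v|^2,\qquad E(w)=\sup_{\tau\in\R}\Big(\|w_\tau(\tau)\|_b^2+\int_{\R^3}a|\nabla w(\tau)|^2\Big)^{1/2}.
\]
Fix a ball $Q=\{|y|<R\}$ with $\overline B\subset\{|y|<R/2\}$, and a real $\chi\in C_c^\infty(Q)$ equal to $1$ for $|y|\le R/2$. We write $[\Delta,\chi]v=2\nabla\chi\cdot\nabla v+v\Delta\chi$. For $g$ with values in $L^2(Q)$, extended by zero, let $\bW g$ be the retarded solution of $Pw=g$, given by Duhamel's formula. The operator $\bW$ commutes with convolutions in time. Since $b\gtrsim1$, the energy inequality gives
\begin{equation}\label{duh}
E(\bW g)\lesssim\|g\|_{L^1(\R;L^2(Q))}.
\end{equation}
As $P=\Box$ on the support of $1-\chi$, we have
\begin{equation}\label{red}
u^s=\bW g-\chi u^i,\qquad g:=\Box(\chi u^i)=\chi\,\Box u^i-[\Delta,\chi]u^i .
\end{equation}

It suffices to prove the estimates for $\lambda\in C_c^\infty(0,\infty)$, respectively $f\in C_c^\infty(\R^3\times(0,\infty))$. Indeed, these data are dense for the norms in the theorems, and \eqref{red} depends continuously on the data on bounded time intervals. The estimates, applied to differences, show that the convergence is uniform. For such data, $u^i|_Q$ and $g$ are smooth and compactly supported in time.

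\subsection{Asymptotic Expansion of the Pressure: Theorems \ref{t1} and \ref{t2}}\label{s22}

The first proposition describes the low frequencies.

\begin{proposition}\label{p1}
There are $\kappa_0>0$ independent of $\delta$, numbers $\kappa_+=-\overline{\kappa_-}=\delta\omega_M-i\gamma\delta^2+O(\delta^3)$, and bounded operators from $H^2(Q)$ to $Y$,
\[
\bF(\kappa)=\frac{\bZ_+}{\kappa-\kappa_+}+\frac{\bZ_-}{\kappa-\kappa_-}+\bG(\kappa),
\]
with $\bG$ holomorphic near $\{|\kappa|\le3\kappa_0\}$, such that on this disc $\bF(-\overline\kappa)\overline v=\overline{\bF(\kappa)v}$ and
\begin{equation}\label{ZG}
\|\bG(\kappa)\|\lesssim1,\quad \|\bZ_\pm\|\lesssim\delta,\quad \|\bZ_\pm1\pm\tfrac12\delta\omega_MU\|_Y\lesssim\delta^2,\quad \|\bG(0)1+U\|_Y\lesssim\delta .
\end{equation}
For real $|\kappa|<3\kappa_0$ we have $\widehat{u^s}(y,\kappa)=e^{i\kappa|y|}\big[\bF(\kappa)\widehat{u^i}(\cdot,\kappa)\big](y)$.
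\end{proposition}

Fix an even $\psi\in C_c^\infty(-2\kappa_0,2\kappa_0)$ equal to $1$ on $[-\kappa_0,\kappa_0]$. For $K=2,4,8,\ldots$ put $\psi_K(\kappa)=\psi(\kappa/K)-\psi(2\kappa/K)$. It is supported in $I_K=\{\kappa_0K/2\le|\kappa|\le2\kappa_0K\}$. For a function $v$ of time, $v_{\rm low}$ and $v_K$ denote the functions with transforms $\psi\widehat v$ and $\psi_K\widehat v$. Thus $v=v_{\rm low}+\sum_Kv_K$. We use Bernstein's inequalities for functions with spectrum in $I_K$: in $L^q(\R)$ the norm of $\partial_\tau v$ is comparable to $K$ times that of $v$, and $\|v\|_{L^\infty}\lesssim K^{1/q}\|v\|_{L^q}$.

\begin{proposition}\label{p2}
Let $g$ be a Schwartz function of $\tau$, with values in $L^2(Q)$ and spectrum in $I_K$. Then
\[
\sup_\tau\|\bW g(\tau)\|_Y\lesssim K^{1/2}\Big(E(\bW g)+\sup_\tau\|g(\tau)\|_{L^2}\Big).
\]
\end{proposition}

For the point source, put $y_0=x_0/\delta$, $D=|y_0|=d/\delta$ and $\Lambda(\tau)=h(\delta\tau)$. Then
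\begin{equation}\label{ek}
\widehat{u^i}(y,\kappa)=\widehat\Lambda(\kappa)\,e_\kappa(y),\qquad e_\kappa(y)=\frac{D}{|y-y_0|}\,e^{i\kappa(|y-y_0|-D)} .
\end{equation}
The next estimate is the one that removes every restriction on time. It controls the energy by the $L^2$ norm of the signal, whereas \eqref{duh} uses the much larger $L^1$ norm.

\begin{proposition}\label{p3}
Let $u^i$ be given by \eqref{inc} and $g$ by \eqref{red}. For each fixed $M\ge1$ and all $K$,
\[
E(\bW g_K)\lesssim\Big(K+\log\frac1\delta\Big)\|\Lambda_K\|_{L^2}+\delta^MK^{-1}\|\Lambda\|_{L^1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{High frequencies.} We have $u^i_K(y,\tau)=D|y-y_0|^{-1}\Lambda_K(\tau+D-|y-y_0|)$. Integrating in polar coordinates about $y_0$, we get
\[
\sup_\tau\|g_K(\tau)\|_{L^2}\lesssim\sup_\tau\|u^i_K(\tau)\|_{H^1(Q)}\lesssim K\|\Lambda_K\|_{L^2}.
\]
Also $\|\chi u^i_K\|_Y\lesssim K^{1/2}\|\Lambda_K\|_{L^2}$. By scaling, $\|\Lambda_K\|_{L^2}\lesssim K^{-s}\delta^{s-1/2}|\lambda|_s$ and $\|\Lambda\|_{L^1}\lesssim\delta^{-1}|\lambda|_s$. We apply \eqref{red} and Propositions \ref{p2} and \ref{p3} with $M=N+2$. Since $s>N+3/2$,
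\begin{equation}\label{high}
\sum_K\sup_\tau\|u^s_K(\tau)\|_Y\lesssim\sum_K\Big(K^{\frac12-s}\Big(K+\log\frac1\delta\Big)\delta^{s-\frac12}+K^{-\frac12}\delta^{N+1}\Big)|\lambda|_s\lesssim\delta^{N+1}|\lambda|_s .
\end{equation}

\emph{Low frequencies.} On bounded sets of $\kappa$, the map $\kappa\mapsto e_\kappa\in H^2(Q)$ is holomorphic, with $\|e_\kappa-1\|_{H^2(Q)}\lesssim\delta+|\kappa|$. Hence
\[
F(\kappa):=\bF(\kappa)e_\kappa=\sum_\pm\frac{Z_\pm}{\kappa-\kappa_\pm}+G(\kappa),\qquad
Z_\pm=\bZ_\pm e_{\kappa_\pm},\qquad G(\kappa)=\bG(\kappa)e_\kappa+\sum_\pm\bZ_\pm\frac{e_\kappa-e_{\kappa_\pm}}{\kappa-\kappa_\pm}.
\]
The function $G$ is holomorphic and uniformly bounded in $Y$ for $|\kappa|\le3\kappa_0$. We define
\[
\omega_\delta=\kappa_+/\delta,\qquad \Psi=-2iZ_+/\delta,\qquad G(\kappa)=\sum_{j\ge0}A_j\,(-i\kappa)^j .
\]
Then \eqref{coef} follows from \eqref{ZG} and Cauchy's estimates. Since $F(-\overline\kappa)=\overline{F(\kappa)}$, the $A_j$ are real and $Z_-=-\overline{Z_+}$. Let
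\[
F_N(\kappa)=\sum_\pm\frac{Z_\pm}{\kappa-\kappa_\pm}+\sum_{j=0}^NA_j(-i\kappa)^j .
\]
As $\Im\kappa_\pm<0$, the function $(\kappa-\kappa_\pm)^{-1}$ is the transform of $-ie^{-i\kappa_\pm\tau}\mathbf 1_{\tau>0}$. So the explicit part of \eqref{exp} has the transform $e^{i\kappa|y|}F_N(\kappa)\widehat\Lambda(\kappa)$, while $u^s_{\rm low}$ has the transform $e^{i\kappa|y|}\psi(\kappa)F(\kappa)\widehat\Lambda(\kappa)$. For real $\kappa$,
\begin{equation}\label{mult}
\|\psi F-F_N\|_Y\le\|\psi\,(F-F_N)\|_Y+\|(1-\psi)F_N\|_Y\lesssim\min\big(|\kappa|^{N+1},|\kappa|^N\big),
\end{equation}
because the poles cancel in $F-F_N$ and are far from the support of $1-\psi$. The two functions therefore differ, at each point and time, by at most a constant times
\[
\frac1{1+|y|}\int|\kappa|^{N+1}|\widehat\Lambda(\kappa)|\,d\kappa=\frac{\delta^{N+1}}{1+|y|}\int|\omega|^{N+1}|\widehat h(\omega)|\,d\omega\lesssim\frac{\delta^{N+1}}{1+|y|}\,|\lambda|_s .
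\]
Together with \eqref{high}, this is \eqref{rem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{coef}, for $t\ge0$,
\[
\big|e^{-i\omega_\delta t}-e^{-i\omega_Mt-\gamma\delta t}\big|\lesssim\delta^2t\,e^{-\gamma\delta t/2}\lesssim\delta .
\]
Using \eqref{coef} again, we see that the explicit part of \eqref{exp} with $N=0$ differs from $U(y)(p(t_x)-h(t_x))$ by at most
\begin{equation}\label{diff}
C\,\frac{\delta}{1+|y|}\,\big(\|h\|_{L^1}+\|h\|_{L^\infty}\big).
\end{equation}
Now \eqref{main} follows from \eqref{rem}.
\end{proof}

\subsection{The Spherical Bubble: Theorem \ref{t3}}

Let $V(r,\tau)$ be $r$ times the mean of $u$ over $\{|y|=r\}$, for $0\le r<D$. The same quantity for $u^i$ is $\frac12\int_{\tau-r}^{\tau+r}\Lambda$. For $u^s$ it is a function of $\tau-r$ in $r\ge1$, by causality. Hence $V_r+V_\tau=\Lambda(\tau+r)$ for $r>1$. The transmission conditions then give a closed problem in $0<r<1$:
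\begin{equation}\label{1d}
nV_{\tau\tau}=V_{rr},\qquad V(0,\tau)=0,\qquad \big(V_r-V+\eta(V+V_\tau)\big)(1,\tau)=\eta\,\Lambda(\tau+1).
\end{equation}
Put $\zeta=\sqrt n\,\kappa$ and $J(\zeta)=\zeta\cos\zeta-\sin\zeta+\eta(1-i\kappa)\sin\zeta$.

\medskip\noindent
(a) By \eqref{1d}, $\widehat V(1,\kappa)=\eta e^{-i\kappa}\widehat\Lambda(\kappa)\sin\zeta/J(\zeta)$. So the mean of $F(\kappa)$ over $\{|y|=r\}$, $r\ge1$, is
\[
\frac{e^{-i\kappa}}r\Big(\frac{\eta\,e^{-i\kappa}\sin\zeta}{J(\zeta)}-\frac{\sin\kappa}\kappa\Big).
\]
On a small fixed circle about $\kappa=0$, the first term in the bracket is $O(\delta^2)$, and $\|F-G\|_Y\lesssim\delta$. Moreover $e^{-i\kappa}\kappa^{-1}\sin\kappa=\sum_j(-2i\kappa)^j/(j+1)!$. By Cauchy's formula, the mean of $A_j$ is $-2^j/((j+1)!\,r)+O(\delta/r)$. The asserted formula now follows from Theorem \ref{t2} at order $N+1$. It shows that the power in \eqref{rem} is attained. By \eqref{diff}, the power in \eqref{main} is attained whenever $\|\lambda'\|_{L^\infty}$ is large compared with $\|\lambda\|_{L^1}+\|\lambda\|_{L^\infty}$.

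Suppose that \eqref{rem} holds with $s=N+3/2$, or that \eqref{main} holds with $s=3/2$ (and then put $N=0$). Take $r=1$, divide by $\delta^{N+1}$ and let $\delta\to0$. We obtain $\|\lambda^{(N+1)}\|_{L^\infty}\le C\|\lambda\|_{H^{N+3/2}}$ for all $\lambda\in C_c^\infty(0,1)$. This is false, because $H^{1/2}(\R)$ contains unbounded functions.

\medskip\noindent
(b) The derivative of $\zeta\cos\zeta-\sin\zeta$ is $-\zeta\sin\zeta$. By the implicit function theorem, $J$ has a zero
\[
\zeta_1=\zeta_0+\eta\big(\zeta_0^{-1}-in^{-1/2}\big)+O(\eta^2).
\]
Let $\kappa_1=\zeta_1/\sqrt n$ and $\omega_1=\kappa_1/\delta$. Then $\Im\kappa_1=-\eta/n+O(\eta^2)$. For the ball, $\cp=4\pi$ and $\gamma\delta^2=3\eta/(2n)$. This gives the formulas for $\omega_1$.

The function $\varphi(r)=\sin(\zeta_1r)$ satisfies $\varphi''=-n\kappa_1^2\varphi$ and $\varphi'(1)=(1-\eta+i\eta\kappa_1)\varphi(1)$. Define
\[
q(\tau)=n\int_0^1(V_\tau-i\kappa_1V)\,\varphi\,dr+\eta\,V(1,\tau)\varphi(1).
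\]
By \eqref{1d} and integration by parts,
\[
q'+i\kappa_1q=\big(V_r\varphi-V\varphi'+\eta(V_\tau+i\kappa_1V)\varphi\big)\big|_{r=1}=\eta\,\varphi(1)\Lambda(\tau+1).
\]
For $\delta\tau>T_0+d$ it follows that $q(\tau)=\eta\varphi(1)e^{-i\kappa_1(\tau+1)}\widehat\Lambda(\kappa_1)$. Here $|\varphi(1)|\gtrsim1$ and $|\widehat\Lambda(\kappa_1)|\gtrsim\delta^{-1}|\widehat\lambda(\omega_1)|$. Fix $\theta\in C_c^\infty(0,1)$ with integral $1$. For these $\tau$ we have $q(\tau)=\int q(\tau+\tau')e^{i\kappa_1\tau'}\theta(\tau')\,d\tau'$. Moving the derivative off $V_\tau$, we find $|q(\tau)|\lesssim\sup_{B\times[\tau,\tau+1]}|u|$. This proves \eqref{lower} for smooth $\lambda$. The general case follows by density and Theorem \ref{t1}. \qed

\subsection{Distributed Sources: Theorem \ref{t4}}

Let $\mathcal B$ be the unit ball in the variable $x$. Split $f$ into pieces supported in the unit cubes $I$ of a grid. By Huygens' principle, a wave emitted from one cube at one instant stays in $2\mathcal B$ only for a bounded time. Duhamel's formula and conservation of energy then give
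\[
\int\big(\|u^i\|_{H^1(2\mathcal B)}+\|u^i_t\|_{L^2(2\mathcal B)}\big)dt\lesssim\sum_I\int\|f\|_{L^2(I)}\,dt\lesssim\int\|(1+|x|)^\alpha f\|_{L^2}\,dt .
\]
We apply this to $\partial_t^jf$, $j\le3$, and use interior regularity for $\Delta u^i=u^i_{tt}-\rho_mf$. With the normalization $\|f\|_*=1$, we obtain
\begin{equation}\label{loc}
\sum_{j=0}^2\int\|\partial_t^ju^i\|_{H^2(\mathcal B)}\,dt\lesssim1,\qquad\text{hence}\qquad \|\widehat{u^i}(\cdot,\omega)\|_{H^2(\mathcal B)}\lesssim(1+\omega^2)^{-1}.
\end{equation}
In the scaled variables, write $u^i=\Lambda(\tau)+\widetilde v$ on $Q$, where $\Lambda(\tau)=h(\delta\tau)$. The embeddings of $H^2(\mathcal B)$ in $W^{1,6}$ and $C^{1/2}$ give, by scaling, $\|\widetilde v(\tau)\|_{H^2(Q)}\lesssim\delta^{1/2}\|u^i(\cdot,t)\|_{H^2(\mathcal B)}$ at $t=\delta\tau$. The same holds for time derivatives and Fourier transforms. Also $\|\delta^2f\|_{L^2(Q,dy)}\le\delta^{1/2}\|f\|_{L^2(dx)}$. Therefore
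\[
\|\partial_\tau^2g\|_{L^1(\R;L^2(Q))}+\|\partial_\tau^2u^i\|_{L^1(\R;H^2(Q))}\lesssim\delta .
\]
By \eqref{duh} and Bernstein's inequalities, $E(\bW g_K)+\sup_\tau\|g_K\|_{L^2}+\sup_\tau\|\chi u^i_K\|_Y\lesssim\delta/K$. Proposition \ref{p2} now yields $\sum_K\sup_\tau\|u^s_K\|_Y\lesssim\delta$.

The transform of $u^s_{\rm low}$ is $e^{i\kappa|y|}\psi\,\bF(\widehat\Lambda+\widehat{\widetilde v})$. We treat $\Lambda$ as in Section \ref{s22}, with $e_\kappa$ replaced by $1$ and $N=0$, and we bound the right side of \eqref{mult} by $|\kappa|^{1/2}$. By \eqref{diff} and \eqref{loc}, this part equals $U(y)(p(t_x)-h(t_x))+O(\delta^{1/2}/(1+|y|))$. For $\widetilde v$, write $\psi\bF=\sum_\pm\bZ_\pm(\kappa-\kappa_\pm)^{-1}+\bF_1$, where $\|\bF_1(\kappa)\|\lesssim1$ on $\R$. The pole terms are convolutions with kernels of norm $O(\delta)$. So the contribution of $\widetilde v$, multiplied by $1+|y|$, is at most a constant times
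\[
\delta\int\|\widetilde v(\tau)\|_{H^2(Q)}\,d\tau+\int\|\widehat{\widetilde v}(\kappa)\|_{H^2(Q)}\,d\kappa\lesssim\delta^{1/2}.
\]
This completes the proof. \qed

\section{A Priori Estimates}\label{s3}

\subsection{Preliminaries}

We use Stampacchia's lemma \cite[Lemme 4.1]{St} in the following form. Let $\mu\ge0$ be nonincreasing, and suppose that $\mu(l')\le(S/(l'-l))^q\mu(l)^\beta$ for $l'>l\ge l_0$, where $q>0$ and $\beta>1$. Then $\mu(l)=0$ for $l>l_0+2^{\beta/(\beta-1)}S\mu(l_0)^{(\beta-1)/q}$. It yields an Agmon inequality whose constant does not depend on the contrast.

\begin{lemma}\label{agmon}
Let $w\in H^1(\R^3)$ and $-\operatorname{div}a\nabla w=b\phi$ with $\phi\in L^2(\R^3)$. Then $w$ is continuous and
\[
\|w\|_{L^\infty}\lesssim\|w\|_b^{1/4}\big(\|\phi\|_b+\|w\|_b\big)^{3/4}.
\]
\end{lemma}

\begin{proof}
Continuity is the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}. We may assume that $w$ is real and nonzero. The Sobolev inequalities in $\R^3$ and in $B$, together with $\eta^{-1/3}\le\eta^{-1}$, give
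\[
\|v\|_{L^6(b\,dy)}^2\lesssim\|\nabla v\|_{L^2(\R^3)}^2+\eta^{-1/3}\|v\|_{H^1(B)}^2\lesssim\int\big(a|\nabla v|^2+bv^2\big).
\]
For $l>0$ let $v=(w-l)_+$, $\mu(l)=\int_{\{w>l\}}b$ and $S=\|\phi\|_b+\|w\|_b$. Testing the equation with $v$ and using $v\le|w|$, we get
\[
\|v\|_{L^6(b\,dy)}^2\lesssim\int b\,(|\phi|+|w|)\,v\le S\,\|v\|_{L^6(b\,dy)}\,\mu(l)^{1/3}.
\]
Thus $\mu(l')\lesssim(S/(l'-l))^6\mu(l)^2$ for $l'>l$. Since $\mu(l_0)\le\|w\|_b^2/l_0^2$, Stampacchia's lemma gives $\sup w\le l_0+CS(\|w\|_b/l_0)^{1/3}$. Take $l_0=S^{3/4}\|w\|_b^{1/4}$, and repeat the argument for $-w$.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

\emph{Step 1: the problem with zero mean in the bubble.} Let $\bT_\kappa:H^{1/2}(\partial Q)\to H^{-1/2}(\partial Q)$ be the outgoing Dirichlet-to-Neumann map of $\Delta+\kappa^2$ outside $Q$. It is holomorphic near $\kappa=0$, because the layer potentials on $\partial Q$ are entire in $\kappa$ and the static single layer operator is invertible. On spherical harmonics of degree $\ell$ it acts as $\kappa\,h_\ell^{(1)\prime}(\kappa R)/h_\ell^{(1)}(\kappa R)$. This equals $i\kappa-1/R$ for $\ell=0$, and $-(\ell+1)/R+O(\kappa^2)$ for $\ell\ge1$. On $H^1(Q)$ consider the symmetric bilinear form
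\[
\fa_\kappa(w,v)=\int_Q\big(a\nabla w\cdot\nabla v-\kappa^2b\,wv\big)-\langle\bT_\kappa w,v\rangle .
\]
Then $\|v\|_X^2:=\fa_0(v,\overline v)\gtrsim\|v\|_{H^1(Q)}^2$. Let $\langle v\rangle$ be the mean of $v$ over $B$, and let $X_0=\{v\in H^1(Q):\langle v\rangle=0\}$. The Poincar\'e inequality in $B$ gives $\int_Qb|v|^2\lesssim\|v\|_X^2$ on $X_0$. Hence $|\fa_\kappa(w,v)-\fa_0(w,v)|\lesssim|\kappa|\,\|w\|_X\|v\|_X$ on $X_0$ for small $\kappa$. So there is $\kappa_0>0$, independent of $\delta$, such that $\fa_\kappa$ is uniformly coercive on $X_0$ for $|\kappa|<4\kappa_0$. For $g\in L^2(Q)$ let $w=\bR_0(\kappa)g\in X_0$ be the solution of
\[
\fa_\kappa(w,v)=\int_Qgv\qquad(v\in X_0).
\]
It is holomorphic in $\kappa$, and $\|w\|_X\lesssim\|g\|_{L^2}$. We record that
\begin{equation}\label{chi}
\fa_\kappa(v,\chi)=-\int_Qv\,(\Delta+\kappa^2)\chi\qquad(v\in X_0).
\end{equation}

\emph{Step 2: pointwise bounds.} For any $v\in H^1(Q)$ we have $v-\langle v\rangle\chi\in X_0$. So $\fa_\kappa(w,v)=\int gv-\xi\langle v\rangle$, where $\xi=\int g\chi-\fa_\kappa(w,\chi)$. By \eqref{chi}, $|\xi|\lesssim\|g\|_{L^2}$. Thus
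\[
-\operatorname{div}a\nabla(\chi w)=\kappa^2b\chi w+\chi g-\xi|B|^{-1}\mathbf 1_B-[\Delta,\chi]w ,
\]
and Lemma \ref{agmon} gives $\|\chi w\|_{L^\infty}\lesssim\|g\|_{L^2}$. For $\Im\kappa>0$, extend $w$ to $\R^3$ as the decaying solution of the Helmholtz equation outside $Q$. Then
\[
(1-\chi)w(y)=\int_Q\frac{e^{i\kappa|y-y'|}}{4\pi|y-y'|}\big((1-\chi)g+[\Delta,\chi]w\big)(y')\,dy' .
\]
By analyticity this identity holds in $Q$ for all $|\kappa|<4\kappa_0$, and we use it to define $w$ outside $Q$. Since $\big||y-y'|-|y|\big|\le R$, the operator $e^{-i\kappa|y|}\bR_0(\kappa):L^2(Q)\to Y$ is uniformly bounded. It is therefore also holomorphic as a map into $Y$.

\medskip\noindent
\emph{Step 3: the scalar equation.} Let $\Phi_\kappa=\chi+\bR_0(\kappa)(\Delta+\kappa^2)\chi$. Then $\langle\Phi_\kappa\rangle=1$, and $\fa_\kappa(\Phi_\kappa,v)=0$ for $v\in X_0$, by \eqref{chi}. Since $\Phi_\kappa-1\in X_0$,
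\[
\fa_\kappa(\Phi_\kappa,\Phi_\kappa)=\fa_\kappa(\Phi_\kappa,1)=\fc(\kappa)-\frac{n|B|}{\eta}\kappa^2,\qquad
\fc(\kappa):=-\kappa^2\int_{Q\setminus B}\Phi_\kappa-\langle\bT_\kappa\Phi_\kappa,1\rangle .
\]
The function $\fc$ is holomorphic and uniformly bounded. Put $\mathcal D(\kappa)=\eta\,\fc(\kappa)-n|B|\kappa^2$. When $\mathcal D(\kappa)\ne0$, the unique solution of $\fa_\kappa(w,v)=\int gv$ for all $v\in H^1(Q)$ is
\begin{equation}\label{res}
\bR(\kappa)g=\bR_0(\kappa)g+\frac{\eta}{\mathcal D(\kappa)}\Big(\int_Qg\,\Phi_\kappa\Big)\Phi_\kappa .
\end{equation}
The following lemma is proved in Section \ref{s41}.

\begin{lemma}\label{cap}
We have $\fc(0)=\cp+O(\delta^2)$ and $\|\Phi_0-U\|_Y\lesssim\delta^2$.
\end{lemma}

As $\partial_\kappa\Phi_\kappa\in X_0$, differentiating $\fa_\kappa(\Phi_\kappa,\Phi_\kappa)$ at $\kappa=0$ gives
\[
\fc'(0)=-\langle\bT_0'\Phi_0,\Phi_0\rangle=-\frac{i}{4\pi R^2}\Big(\int_{\partial Q}\Phi_0\Big)^2=-\frac{i\,\fc(0)^2}{4\pi},
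\]
because $\fc(0)=R^{-1}\int_{\partial Q}\Phi_0$. Hence $\fc(\kappa)/\cp=1-i\kappa\,\cp/(4\pi)+O(\delta^2+|\kappa|^2)$. Every zero of $\mathcal D$ in $|\kappa|<4\kappa_0$ is $O(\delta)$, and it solves one of the two equations $\kappa=\pm\delta\omega_M\sqrt{\fc(\kappa)/\cp}$. By Rouch\'e's theorem, each of them has exactly one root near $0$, namely
\[
\kappa_\pm=\pm\delta\omega_M-i\,\frac{\cp\,\omega_M^2}{8\pi}\,\delta^2+O(\delta^3).
\]
All our objects are conjugated when $\kappa$ is replaced by $-\overline\kappa$. In particular $\kappa_-=-\overline{\kappa_+}$.

\medskip\noindent
\emph{Step 4: conclusion.} For $v\in H^2(Q)$ put $g_v=-(\Delta+\kappa^2)(\chi v)$ and $\bF(\kappa)v=e^{-i\kappa|y|}(\bR(\kappa)g_v-\chi v)$. By \eqref{res}, $\bF=\bF_0+\eta\bN/\mathcal D$, where
\[
\bF_0(\kappa)v=e^{-i\kappa|y|}\big(\bR_0(\kappa)g_v-\chi v\big),\qquad \bN(\kappa)v=e^{-i\kappa|y|}\,\Phi_\kappa\int_Qg_v\Phi_\kappa .
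\]
By Step 2, both are holomorphic and uniformly bounded from $H^2(Q)$ to $Y$. We have $\bF_0(0)1=-\Phi_0$ and $\bN(0)1=\fa_0(\Phi_0,\chi)\Phi_0=\fc(0)\Phi_0$. The residues of $\bF$ are $\bZ_\pm=\eta\bN(\kappa_\pm)/\mathcal D'(\kappa_\pm)$, and $\mathcal D'(\kappa_\pm)=\mp2n|B|\delta\omega_M+O(\delta^2)$. With Lemma \ref{cap} and $\eta\,\cp=n|B|\delta^2\omega_M^2$, this proves the two bounds on $\bZ_\pm$ in \eqref{ZG}. The holomorphic function
\[
\bG-\bF_0=\frac{\eta\bN}{\mathcal D}-\sum_\pm\frac{\bZ_\pm}{\kappa-\kappa_\pm}
\]
is $O(\delta)$ on $|\kappa|=3\kappa_0$, and hence inside this circle. This proves the two bounds on $\bG$.

Finally, $\bW g$ in \eqref{red} is causal and grows at most polynomially in $H^1(\R^3)$. For $\Im\kappa>0$ its transform lies in $H^1(\R^3)$ and solves $-\operatorname{div}a\nabla w-\kappa^2bw=\widehat g$. So it equals $\bR(\kappa)\widehat g$ when $|\kappa|<4\kappa_0$. Both poles lie strictly below the real axis. Letting $\Im\kappa\downarrow0$ gives the formula for $\widehat{u^s}$. \qed

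\subsection{Proof of Proposition \ref{p2}}

Let $w=\bW g$ and $S=E(w)+\sup_\tau\|g(\tau)\|_{L^2}$. The spectrum of $w$ lies in $I_K$. By Bernstein's inequalities, $\|w\|_b\lesssim S/K$ and $\|w_{\tau\tau}\|_b\lesssim KS$ at all times. We apply Lemma \ref{agmon} to $-\operatorname{div}a\nabla w=g-bw_{\tau\tau}$ and get $\|w\|_{L^\infty}\lesssim K^{1/2}S$. This is the claim for $|y|\le2R$.

Next, $\Box((1-\chi)w)=q:=(1-\chi)g+[\Delta,\chi]w$. The function $q$ is supported in $Q$, and $\|q\|_{L^2}+K^{-1}\|q_\tau\|_{L^2}\lesssim S$ at all times. For $|y|\ge2R$,
\[
|w(y,\tau)|=\Big|\int_Q\frac{q(y',\tau-|y-y'|)}{4\pi|y-y'|}\,dy'\Big|\lesssim\frac1{|y|}\Big(\int_Q\sup_{I}|q(y',\cdot)|^2\,dy'\Big)^{1/2},
\]
where $I=[\tau-|y|-R,\tau-|y|+R]$. Since $\sup_I|q|^2\lesssim\int_I(K|q|^2+K^{-1}|q_\tau|^2)$, the right side is $O(K^{1/2}S/|y|)$. \qed

\subsection{Proof of Proposition \ref{p3}}

Let $j_\ell$ and $h_\ell^{(1)}$ be the spherical Bessel and Hankel functions, and $P_\ell$ the Legendre polynomials. Put $\beta_\ell(\xi)=i\xi e^{-i\xi}h^{(1)}_\ell(\xi)$ and $\theta_0=y_0/D$. The addition theorem and the Funk--Hecke formula \cite[Chapter 2]{CK} read
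\begin{gather*}
e_\kappa(y)=\sum_{\ell\ge0}(2\ell+1)\,\beta_\ell(\kappa D)\,j_\ell(\kappa|y|)\,P_\ell\Big(\frac y{|y|}\cdot\theta_0\Big)\qquad(|y|<D),\\
j_\ell(\kappa|y|)\,P_\ell\Big(\frac y{|y|}\cdot\theta_0\Big)=\frac1{4\pi i^\ell}\int_{\mathbb S^2}e^{i\kappa y\cdot\theta}P_\ell(\theta\cdot\theta_0)\,d\theta .
\end{gather*}
We need the following bounds, proved in Section \ref{s42}.

\begin{lemma}\label{bessel}
For complex $\xi\ne0$ and $\ell\ge1$, we have $|\beta_\ell(\xi)|\le(1+\ell/|\xi|)^\ell$ and $|j_\ell(\xi)|\le e^{|\Im\xi|}\big(e|\xi|/(2\ell)\big)^\ell$. For $\ell\ge0$ and real $\xi$ with $|\xi|\ge2\ell+2$, we have $|\beta_\ell(\xi)|\le2$.
\end{lemma}

Let $L=\lceil AK+M\log(1/\delta)\rceil$, where $A\ge1$ is a large constant depending only on $R$ and $\kappa_0$. Write $e_\kappa=e_\kappa^L+r_\kappa$, where $e^L_\kappa$ collects the terms with $\ell\le L$. Accordingly, by \eqref{ek}, $u^i_K=v+\widetilde r$ in $Q$, where $\widehat v=\widehat{\Lambda_K}\,e_\kappa^L$ and $\widehat{\widetilde r}=\widehat{\Lambda_K}\,r_\kappa$. Both terms solve the free wave equation there, and $g_K=\Box(\chi v)+\Box(\chi\widetilde r)$.

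\medskip\noindent
\emph{Low angular momenta.} Since $D=d/\delta$, for small $\delta$ we have $|\kappa|D\ge2L+2$ on $I_K$, simultaneously for all $K$. By Lemma \ref{bessel},
\[
e^L_\kappa(y)=\int_{\mathbb S^2}e^{i\kappa y\cdot\theta}\,\Theta(\kappa,\theta)\,d\theta,\qquad
\|\Theta(\kappa,\cdot)\|_{L^2(\mathbb S^2)}^2=\sum_{\ell\le L}\frac{2\ell+1}{4\pi}|\beta_\ell(\kappa D)|^2\lesssim L^2 .
\]
Thus $v$ extends to a free wave on all of $\R^3\times\R$. Apply Plancherel's theorem in the variable $\kappa\theta\in\R^3$, separately for $\kappa>0$ and $\kappa<0$. At all times it gives
\[
\|v_\tau\|_{L^2(\R^3)}^2+\|\nabla v\|_{L^2(\R^3)}^2\lesssim\int|\widehat{\Lambda_K}(\kappa)|^2\,\|\Theta(\kappa,\cdot)\|_{L^2(\mathbb S^2)}^2\,d\kappa\lesssim L^2\|\Lambda_K\|_{L^2}^2 .
\]
The function $(1-\chi)v$ vanishes near $\overline B$. So Sobolev's inequality gives $E((1-\chi)v)\lesssim L\|\Lambda_K\|_{L^2}$. Let $w=\bW\Box(\chi v)$. Then $P(w+(1-\chi)v)=\Box v=0$, so the energy of $w+(1-\chi)v$ is constant in time. The source $\Box(\chi v)$ is a Schwartz function of $\tau$, so the energy of $w$ tends to $0$ as $\tau\to-\infty$. Hence $E(w+(1-\chi)v)\le E((1-\chi)v)$, and
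\begin{equation}\label{head}
E(w)\lesssim L\,\|\Lambda_K\|_{L^2}.
\end{equation}

\noindent
\emph{High angular momenta.} Let $|y|\le2R$, and let $\kappa\in\mathbb C$ be within distance $\kappa_0/4$ of $I_K$. By Lemma \ref{bessel},
\[
|r_\kappa(y)|\lesssim\sum_{\ell>L}(2\ell+1)\Big(\frac{eR|\kappa|}{\ell}+\frac{eR}{D}\Big)^\ell\le\sum_{\ell>L}(2\ell+1)e^{-2\ell}\lesssim e^{-L},
\]
provided $A$ is large and $\delta$ is small. Now use Caccioppoli's inequality for $(\Delta+\kappa^2)r_\kappa=0$, and Cauchy's estimate in $\kappa$. They give $\|r_\kappa\|_{H^1(Q)}+\|\partial_\kappa r_\kappa\|_{H^1(Q)}\lesssim Ke^{-L}$ on $I_K$. So $\kappa\mapsto\psi_K(\kappa)r_\kappa$ has norm $O(K^{3/2}e^{-L})$ in $H^1(\R;H^1(Q))$. By the Cauchy--Schwarz inequality and Plancherel's theorem, its inverse Fourier transform obeys the same bound in $L^1(\R;H^1(Q))$. The function $\widetilde r$ is the convolution of this kernel with $\Lambda$, and $\Box(\chi\widetilde r)=-[\Delta,\chi]\widetilde r$. By \eqref{duh},
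\[
E\big(\bW\Box(\chi\widetilde r)\big)\lesssim K^{3/2}e^{-L}\|\Lambda\|_{L^1}\lesssim\delta^MK^{-1}\|\Lambda\|_{L^1}.
\]
Adding \eqref{head} completes the proof. \qed

\section{Appendix}\label{s4}

\subsection{Proof of Lemma \ref{cap}}\label{s41}

Let $\sigma=-\Delta U$. It is a positive measure on $\partial B$ of mass $\cp$. As $B$ is Lipschitz, $U$ is H\"older continuous on $\R^3$ with some exponent $\epsilon\in(0,1)$, see \cite[Section 8.10]{GT}. Pair $\sigma=-\Delta(U-U(y))$ with a cutoff at scale $r$ about $y$. This shows that every ball of radius $r$ has $\sigma$-measure $O(r^{1+\epsilon})$. Put $q=2+2\epsilon$. The trace theorem of Adams \cite[Theorem 7.2.2]{AH} states that, for $q>2$, a measure on $\R^3$ with growth $O(r^{q/2})$ satisfies $\|v\|_{L^q(\sigma)}\le C\|\nabla v\|_{L^2(\R^3)}$. With an extension operator for $B$, we deduce
\begin{equation}\label{trace}
\|v\|_{L^q(\nu)}\lesssim\|v\|_{H^1(B)},\qquad \nu:=\sigma+\mathbf 1_B\,dy .
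\end{equation}

The real function $W=U-\Phi_0$ is continuous, is harmonic outside $\overline B$, vanishes at infinity, and has $\langle W\rangle=0$. We have $\fa_0(\Phi_0,v)=\fc(0)\langle v\rangle$, and $\nabla U=0$ in $B$. Hence
\begin{equation}\label{W}
\int_{\R^3}a\nabla W\cdot\nabla v=\int v\,d\sigma-\fc(0)\langle v\rangle\qquad\text{for }v\in L^6(\R^3)\text{ with }\nabla v\in L^2(\R^3).
\end{equation}
Taking $v=W$ gives $\eta^{-1}\|\nabla W\|_{L^2(B)}^2\le\int W\,d\sigma\lesssim\|\nabla W\|_{L^2(B)}$. Thus $\|W\|_{H^1(B)}\lesssim\eta$. Taking $v=U$ gives $\cp-\fc(0)=\int W\,d\sigma=O(\eta)$, which is the first claim.

By Chebyshev's inequality there is $l_0=O(\eta)$ such that $|W|>l_0$ on at most half of $B$. For $l\ge l_0$ let $v=(\pm W-l)_+$ and $\mu(l)=\nu(\{\pm W>l\})$. Since $v$ vanishes on half of $B$, we have $\|v\|_{H^1(B)}\lesssim\|\nabla v\|_{L^2(B)}$. By \eqref{trace} and \eqref{W},
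\[
\|v\|_{L^q(\nu)}^2\lesssim\|\nabla v\|_{L^2(B)}^2\lesssim\eta\int v\,d\nu\le\eta\,\|v\|_{L^q(\nu)}\,\mu(l)^{1-1/q}.
\]
So $\mu(l')\lesssim(\eta/(l'-l))^q\mu(l)^{q-1}$ for $l'>l$, and $q-1>1$. Stampacchia's lemma gives $|W|\lesssim\eta$ on $\overline B$. By the maximum principle, $|W|\lesssim\eta\,U\lesssim\eta/(1+|y|)$ on $\R^3$. \qed

\subsection{Proof of Lemma \ref{bessel}}\label{s42}

The explicit formula for $h^{(1)}_\ell$ is
\[
\beta_\ell(\xi)=(-i)^\ell\sum_{m=0}^\ell\binom\ell m\frac{(\ell+m)!}{\ell!}\Big(\frac i{2\xi}\Big)^m .
\]
The first bound follows from $(\ell+m)!/\ell!\le(2\ell)^m$. Poisson's integral gives $|j_\ell(\xi)|\le e^{|\Im\xi|}|\xi|^\ell/(2\ell+1)!!$. The second bound follows because $(2\ell+1)!!\ge2^\ell\ell!\ge(2\ell/e)^\ell$.

For the third bound we may take $\xi>0$. The function $\phi(\xi)=\xi h_\ell^{(1)}(\xi)$ solves $\phi''+(1-\ell(\ell+1)\xi^{-2})\phi=0$. Therefore $|\phi'|^2+(1-\ell(\ell+1)\xi^{-2})|\phi|^2$ is nondecreasing, and its limit at infinity is $2$. For $\xi\ge2\ell+2$ this gives $\frac34|\beta_\ell(\xi)|^2=\frac34|\phi(\xi)|^2\le2$. \qed

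\begin{thebibliography}{99}
\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{AFGLZ} H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee and H. Zhang, Minnaert resonances for acoustic waves in bubbly media, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1975--1998.
\bibitem{CMPT} R. E. Caflisch, M. J. Miksis, G. C. Papanicolaou and L. Ting, Effective equations for wave propagation in bubbly liquids, J. Fluid Mech. 153 (1985), 259--273.
\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.
\bibitem{FA1} F. Feppon and H. Ammari, Modal decompositions and point scatterer approximations near the Minnaert resonance frequencies, Stud. Appl. Math. 149 (2022).
\bibitem{FA2} F. Feppon and H. Ammari, Subwavelength resonant acoustic scattering in fast time-modulated media, J. Math. Pures Appl. 187 (2024).
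\bibitem{Fr} M. Froissart, Asymptotic behavior and subtractions in the Mandelstam representation, Phys. Rev. 123 (1961), 1053--1057.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{KS} M. Kachanovska and A. Savchuk, What does it mean for a 3D star-shaped scatterer to be small in the time domain?, arXiv:2512.15629.
\bibitem{LS1} L. Li and M. Sini, Uniform space and time behavior for acoustic resonators, arXiv:2410.09630.
\bibitem{LS2} L. Li and M. Sini, High contrast transmission and Fabry--P\'erot-type resonances, arXiv:2510.19096.
\bibitem{LS3} L. Li and M. Sini, Uniform resolvent estimates for subwavelength resonators: the Minnaert bubble case, arXiv:2406.02192.
\bibitem{MP} A. Mantile and A. Posilicano, The point scatterer approximation for wave dynamics, arXiv:2401.17195.
\bibitem{MPS} A. Mantile, A. Posilicano and M. Sini, On the origin of Minnaert resonances, J. Math. Pures Appl. 165 (2022), 106--147.
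\bibitem{Ma} A. Martin, Unitarity and high-energy behavior of scattering amplitudes, Phys. Rev. 129 (1963), 1432--1436.
\bibitem{MS} A. Mukherjee and M. Sini, Acoustic cavitation using resonating micro-bubbles. Analysis in the time-domain, arXiv:2211.03382.
\bibitem{MS2} A. Mukherjee and M. Sini, Time-dependent acoustic waves generated by multiple resonant bubbles: application to acoustic cavitation, arXiv:2307.12319.
\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965), 189--257.
\end{thebibliography}

\end{document}
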